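# Short proofs of scattering and nonlinear recovery for the 1d wave equation with localized nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campos, Murphy and Scarpelli proved that solutions of $u_{tt}-u_{xx}+K(x)u^3=0$, with $K$ compactly supported and repulsive, scatter in a weighted space, and that the scattering map stably determines $K$. We prove both theorems using only d'Alembert's formula and conservation of energy. The proofs need no Morawetz estimate, no uniform-in-time $L^\infty$ bound and no bootstrap. They also remove the repulsivity hypothesis, give a rate of scattering, and improve the stability exponent. As a supplement, we show that a single scattering state determines $K$.

## 1. Introduction

Consider real solutions of

$$
u_{tt}-u_{xx}+K(x)u^3=0,\qquad (u,u_t)|_{t=0}=f=(u_0,u_1)\in H^1(\mathbb R)\times L^2(\mathbb R). \tag{1}
$$

Let $S(t)$ be the free wave group, let $I=[-1,1]$, and let $X$ be the set of compactly supported elements of $H^1\times L^2$. With $\langle x\rangle=(1+x^2)^{1/2}$, define the spaces $\mathcal E=\dot H^1\times L^2$ and $Y$ by the norms

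$$
\|(U,V)\|_{\mathcal E}^2=\int (U')^2+V^2\,dx,\qquad 
\|(U,V)\|_Y^2=\int \frac{(U')^2+V^2}{\langle x\rangle}\,dx .
$$

In both spaces $U$ is taken modulo constants. The energy of the solution of (1) is

$$
E=\tfrac12\|f\|_{\mathcal E}^2+\tfrac14\int Ku_0^4\,dx .
$$

### Known results

Campos, Murphy and Scarpelli [CMS] call $K$ *admissible* if it is smooth, nonnegative and supported in $I$, with $K(0)>0$ and $xK'(x)\le 0$. Their two main results are as follows.

**Theorem A** ([CMS, Theorem 1.1]). *If $K$ is admissible and $f\in X$, then $S(-t)(u(t),u_t(t))$ converges in $Y$, as $t\to\infty$, to a unique limit $\Phi(f)=(U_+,V_+)$.*

**Theorem B** ([CMS, Theorem 1.2]). *Let $K_1,K_2$ be admissible, with scattering maps $\Phi_1,\Phi_2$. Then, with $C$ depending on $K_1$ and $K_2$,*

$$
\|K_1-K_2\|_{L^\infty}\le C\delta^{1/8},\qquad\text{where}\quad 
\delta=\sup_{f\in X\setminus\{0\}}\frac{\|\Phi_1(f)-\Phi_2(f)\|_Y}{\|f\|_{\mathcal E}} .
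$$

*In particular, $\Phi_1=\Phi_2$ implies $K_1=K_2$.*

The proofs in [CMS] are the only earlier ones I know. Theorem A is proved there by a global $L^\infty_{t,x}$ bound, a Morawetz estimate adapted from Wei and Yang [WY], and a duality argument. Theorem B is proved by a small-data bootstrap, a Born expansion for concentrating wave packets, and interpolation.

In related earlier work, Komech [K] proved convergence to stationary states, in local energy seminorms, for nonlinearities concentrated on a segment. Komech and Merzon [KM] studied scattering for a string coupled to a nonlinear oscillator. No result from these papers or from [CMS] is used below.

### New results

Throughout, we assume only that

$$
K\in L^\infty,\qquad K\ge0,\qquad K=0\ \text{ outside } I. \tag{H}
$$

**Theorem 1.** *Assume (H) and let $f\in H^1\times L^2$. Then $S(-t)(u(t),u_t(t))$ has a unique limit $\Phi(f)$ in $Y$. Moreover, $\|\Phi(f)\|_{\mathcal E}^2\le 2E$, and*

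$$
\|S(-t)(u(t),u_t(t))-\Phi(f)\|_Y^2\le \frac{8E}{\langle t-1\rangle}\qquad (t\ge1).
$$

This contains Theorem A. It drops smoothness, repulsivity, the condition $K(0)>0$ and compact support of the data, and it gives a rate.

For the inverse problem, fix $\chi\in C_c^\infty((-4,4))$ with $\chi=1$ on $[-3,3]$. Let $\delta_0$ be the supremum defining $\delta$, restricted to the data $(\varepsilon\chi,0)$ with $0<\varepsilon\le1$. Thus $\delta_0\le\delta$.

**Theorem 2.** *Let $K_1,K_2$ satisfy (H).*

*(a) If $\delta<\infty$, then $K_1=K_2$ almost everywhere.*

*(b) The quantity $\delta_0$ is always finite. If $K_1,K_2$ are $L$-Lipschitz on $\mathbb R$, then*

$$
\|K_1-K_2\|_{L^\infty}\le C_L\,\delta_0^{1/5}.
$$

Either part implies Theorem B.

- Part (a) shows that $\delta=\infty$ whenever $K_1\neq K_2$. So the inequality of Theorem B holds with any positive constant and exponent. As stated, it is a uniqueness theorem rather than a quantitative estimate.
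- Part (b) gives a proof that does not rely on this degeneracy. If $\delta\le1$, then $\delta_0^{1/5}\le\delta^{1/8}$. If $\delta>1$, then $\|K_1-K_2\|_{L^\infty}\le L\le L\delta^{1/8}$.

The degeneracy in (a) comes from data with very large support. It concerns the formulation of Theorem B and not the argument in [CMS], whose test data are supported in a fixed interval.

Sections 2–4 contain the complete proofs of Theorems 1 and 2, and hence of Theorems A and B. Two observations make them short. First, each characteristic leaves the support of $K$ in finite time, so the pulled-back solution is eventually constant on every bounded interval. Second, for small data that are constant near $I$, the scattering state displays the antiderivative of $K$ directly.

Section 5, which is not needed for Theorems A and B, proves a stronger recovery result.

**Theorem 3.** *Let $K_1,K_2$ satisfy (H). Fix any $f=(u_0,u_1)\in H^1\times L^2$ such that $u_0$ has no zero in $I$. Then*

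$$
\Big\|\int_x^1(K_1-K_2)(y)\,dy\Big\|_{L^2_x(I)}\le C\,\|\Phi_1(f)-\Phi_2(f)\|_Y ,
$$

*where $C$ depends only on $f$ and an upper bound for $\|K_1\|_{L^\infty}$ and $\|K_2\|_{L^\infty}$. If $K_1,K_2$ are smooth, then for every $\theta\in(0,1)$,*

$$
\|K_1-K_2\|_{L^\infty}\le C_\theta\,\|\Phi_1(f)-\Phi_2(f)\|_Y^{\theta},
$$

*where $C_\theta$ depends on $\theta$, $f$ and bounds for finitely many derivatives of $K_1,K_2$.*

**Sources of ideas.** Recovering a nonlinearity from small-amplitude scattering goes back to Morawetz and Strauss [MS]. Recovering the antiderivative of $K$ and then interpolating is the strategy of [CMS], who credit related work of Xie. In Theorem 3, the nonvanishing hypothesis is familiar from the Bukhgeim–Klibanov method [BK], and reduction to a Volterra inequality is a classical device for one-dimensional inverse problems. See [RB] for a related semilinear inverse problem.

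## 2. Energy and d'Alembert's formula

We recall the standard Cauchy theory. The map $u\mapsto Ku^3$ is Lipschitz from bounded subsets of $H^1$ to $L^2$. The contraction principle therefore gives a unique local solution $u\in C_tH^1\cap C^1_tL^2$, on a time interval depending only on $\|K\|_{L^\infty}$ and $\|f\|_{H^1\times L^2}$. It satisfies d'Alembert's formula

$$
u(t,x)=\frac{u_0(x+t)+u_0(x-t)}2+\frac12\int_{x-t}^{x+t}u_1\,dy-\frac12\iint_{\Delta(t,x)}Ku^3\,dy\,ds, \tag{2}
$$

where $\Delta(t,x)=\{(s,y):0\le s\le t,\ |y-x|\le t-s\}$.

The linear energy identity gives

$$
\frac{d}{dt}\,\frac12\|(u,u_t)\|_{\mathcal E}^2=-\int Ku^3u_t\,dx=-\frac{d}{dt}\,\frac14\int Ku^4\,dx.
$$

Since $K\ge0$, it follows that

$$
\|(u(t),u_t(t))\|_{\mathcal E}\le\sqrt{2E}. \tag{3}
$$

In particular $\|u(t)-u_0\|_{L^2}\le t\sqrt{2E}$, so the solution is global. Applying the inequality $\|v\|_{L^\infty}^2\le\|v\|_{L^2}\|v'\|_{L^2}$ to $v=u(t)-u_0$ also gives

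$$
\|u(t)-u_0\|_{L^\infty}\le2\sqrt{tE}. \tag{4}
$$

Write $Z(t)=(U(t),V(t))=S(-t)(u(t),u_t(t))$. For a free wave $v$, the quantity $v_t\mp v_x$ is constant along each line $s\mapsto(s,x\pm s)$. This gives the first equality below, and differentiating (2) gives the second:

$$
(V\mp U_x)(t,x)=(u_t\mp u_x)(t,x\pm t)=(u_1\mp u_0')(x)-\int_0^t(Ku^3)(s,x\pm s)\,ds. \tag{5}
$$

For each $t$ these are identities in $L^2_x$. We use the right-hand side to fix pointwise representatives of $U_x$ and $V$.

## 3. Proof of Theorem 1

The integrand in (5) vanishes for $s>|x|+1$. Hence $(U_x,V)(t,x)$ is independent of $t$ for $t\ge|x|+1$. Call this final value $(U_+',V_+)(x)$.

Since $S(t)$ is an isometry of $\mathcal E$, (3) gives $\|Z(t)\|_{\mathcal E}\le\sqrt{2E}$. By Fatou's lemma, $Z_+=(U_+,V_+)$ belongs to $\mathcal E$ and obeys the same bound.

For $t\ge 1$, the integrand defining $\|Z(t)-Z_+\|_Y^2$ vanishes on $|x|\le t-1$. Therefore

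$$
\|Z(t)-Z_+\|_Y^2\le\frac{\|Z(t)-Z_+\|_{\mathcal E}^2}{\langle t-1\rangle}\le\frac{8E}{\langle t-1\rangle}.
$$

The limit is unique because $Y$ is a normed space. ∎

## 4. Proof of Theorem 2

Given $f$ and $\Phi(f)=(U_+,V_+)$, put

$$
R(f)=(u_1-u_0')-(V_+-U_+').
$$

Taking the upper sign in (5) and substituting $y=x+s$, we get

$$
R(f)(x)=\int_x^1K(y)\,u(y-x,y)^3\,dy\qquad(x\in I). \tag{6}
$$

This involves $u$ only on the rectangle $Q=[0,2]\times I$.

Let $R_1,R_2$ correspond to $K_1,K_2$. Since $\langle x\rangle\le2$ on $I$,

$$
\|R_1(f)-R_2(f)\|_{L^2(I)}\le2\,\|\Phi_1(f)-\Phi_2(f)\|_Y. \tag{7}
$$

Finally, set

$$
g(x)=\int_x^1(K_1-K_2)(y)\,dy .
$$

In this section $0<\varepsilon\le1$. The constants $C$ and those implied by $O(\cdot)$ depend only on $\chi$ and an upper bound for $\|K_1\|_{L^\infty}$ and $\|K_2\|_{L^\infty}$.

### Part (a)

Take $f=(\varepsilon\chi(\varepsilon^6x),0)\in X$. Then $u_0=\varepsilon$ on $I$ and $\|f\|_{\mathcal E}=\varepsilon^4\|\chi'\|_{L^2}$, so $E=O(\varepsilon^4)$ for either coefficient. By (4), both solutions equal $\varepsilon+O(\varepsilon^2)$ on $Q$. By (6),

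$$
R_1(f)-R_2(f)=\varepsilon^3g+O(\varepsilon^4)\quad\text{on } I.
$$

Now (7) gives $\|g\|_{L^2(I)}\le C(\delta+1)\varepsilon$. If $\delta<\infty$, letting $\varepsilon\to0$ shows that $g=0$ on $I$. Hence $K_1=K_2$ almost everywhere. ∎

### Part (b)

Take $f=(\varepsilon\chi,0)$. Now $E=O(\varepsilon^2)$, so Theorem 1 gives $\|\Phi_j(f)\|_Y=O(\varepsilon)$. Thus $\delta_0<\infty$.

By (4), both solutions are $O(\varepsilon)$ for $0\le t\le2$. The free part of (2) equals $\varepsilon$ on $Q$, so both solutions equal $\varepsilon+O(\varepsilon^3)$ there. By (6),

$$
R_1(f)-R_2(f)=\varepsilon^3g+O(\varepsilon^5)\quad\text{on } I,
$$

and (7) gives

$$
\|g\|_{L^2(I)}\le C(\delta_0\varepsilon^{-2}+\varepsilon^2). \tag{8}
$$

It remains to pass from $g$ to $g'=K_2-K_1$. Let $0<h\le1$, and consider any subinterval of $I$ of length $h$. Each of its two outer thirds contains a point where $|g|\le(3/h)^{1/2}\|g\|_{L^2(I)}$. By the mean value theorem, the subinterval contains a point where $|g'|\le2(3/h)^{3/2}\|g\|_{L^2(I)}$. Since $g'$ is $2L$-Lipschitz,

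$$
\|K_1-K_2\|_{L^\infty}\le2(3/h)^{3/2}\|g\|_{L^2(I)}+2Lh. \tag{9}
$$

Note that $0\le K_j\le L$, so all constants are controlled by $L$. If $0<\delta_0\le1$, take $\varepsilon=\delta_0^{1/4}$ in (8) and $h=\delta_0^{1/5}$ in (9). This gives $\|K_1-K_2\|_{L^\infty}\le C_L\delta_0^{1/5}$. If $\delta_0=0$, let $\varepsilon\to0$ in (8). If $\delta_0>1$, use $\|K_1-K_2\|_{L^\infty}\le L$. ∎

This completes the proofs of Theorems A and B.

## 5. Supplement: one scattering state determines $K$

We prove Theorem 3 by treating (6) as a Volterra equation for $K$. Here constants depend only on $f$ and an upper bound for $\|K_1\|_{L^\infty}$ and $\|K_2\|_{L^\infty}$.

Let $u$ and $\tilde u$ be the solutions with data $f$ and coefficients $K_1$ and $K_2$, and put $w=u-\tilde u$. Both solutions are continuous, and by (4) they are bounded by $C$ for $0\le t\le 2$. On $Q$ we may therefore write

$$
F:=K_1u^3-K_2\tilde u^3=-g'u^3+qw,\qquad q=K_2(u^2+u\tilde u+\tilde u^2),\quad |q|\le C.
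$$

For $-1\le x\le b\le1$, define

$$
J(x,b)=\int_x^bF(y-x,y)\,dy,\qquad 
m(x)=\max_{x\le y\le1}|w(y-x,y)|,\qquad 
H(x)=\int_x^1(g^2+m^2)\,dy.
$$

By (6), the function $d=R_1(f)-R_2(f)$ satisfies $d(x)=J(x,1)$ on $I$.

**Step 1: integration by parts.** Fix $x\in I$ and consider $y\mapsto u(y-x,y)$ on $[x,1]$. In (2), the free part of this function has derivative $(u_0'+u_1)(2y-x)$. The remaining part is uniformly Lipschitz in $y$, because it is the integral of a bounded function over nested triangles of area $(y-x)^2$.

Hence $a(y)=u(y-x,y)^3$ is bounded by $C$, satisfies $\|a'\|_{L^2(x,1)}\le C$, and has $a(x)=u_0(x)^3$. Integrating by parts,

$$
-\int_x^bg'a\,dy=g(x)u_0(x)^3-g(b)a(b)+\int_x^bga'\,dy .
$$

By Cauchy–Schwarz,

$$
|J(x,b)-g(x)u_0(x)^3|\le C\big(|g(b)|+H(x)^{1/2}+m(x)\big). \tag{10}
$$

**Step 2: the bound on $m$.** Let $x\le y\le1$ and put $\eta=2y-x$. By (2), $w(y-x,y)=-\frac12\iint_{\Delta(y-x,y)}F$. Slice this triangle along the right-moving characteristics starting at $(0,\xi)$. Since $F$ vanishes to the right of $I$, we obtain

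$$
w(y-x,y)=-\frac12\int_x^{\min(\eta,1)}J(\xi,b(\xi))\,d\xi,\qquad b(\xi)=\min\Big(1,\frac{\xi+\eta}2\Big).
$$

In this range, $b(\xi)\in[\xi,1]$. Either $b(\xi)=1$, in which case $g(b(\xi))=0$, or $b'(\xi)=\frac12$. So the integral of $|g(b(\xi))|$ over this range is at most $2\int_x^1|g|$. Using (10) and the monotonicity of $H$, we conclude that

$$
m(x)\le C\int_x^1\big(|g|+H^{1/2}+m\big)\,d\xi\le CH(x)^{1/2}. \tag{11}
$$

**Step 3: Gronwall's inequality.** Take $b=1$ in (10). Since $g(1)=0$ and $\min_I|u_0|>0$, (11) gives

$$
|g(x)|\le C\big(|d(x)|+H(x)^{1/2}\big).
$$

Together with (11), this yields

$$
-H'=g^2+m^2\le Cd^2+CH,\qquad H(1)=0.
$$

By Gronwall's inequality, $\|g\|_{L^2(I)}^2\le H(-1)\le C\|d\|_{L^2(I)}^2$. The first assertion of Theorem 3 now follows from (7).

For the second assertion, use the Gagliardo–Nirenberg inequality on $I$: for every integer $N\ge2$,

$$
\|g'\|_{L^\infty(I)}\le C_N\|g\|_{L^2(I)}^{1-\frac3{2N}}\|g\|_{H^N(I)}^{\frac3{2N}} .
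$$

Choose $N$ with $1-\frac3{2N}\ge\theta$. The right-hand side is then at most $C_N\|g\|_{L^2(I)}^{\theta}\|g\|_{H^N(I)}^{1-\theta}$, and the first assertion completes the proof. ∎
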